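# Kuznetsov's conjecture on spinor modifications of conic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov conjectured that two conic bundles over a base $S$ with Morita equivalent even Clifford algebras are hyperbolic equivalent. We prove this for every quasi-projective base of dimension at most 3, and we disprove it in every dimension at least 4. Over an algebraically closed field of characteristic $\neq2$, it holds on $\mathbb P^n$ if and only if $n\ne4$. The main tool is a version for Morita equivalences of Venkata Balaji's description of degenerate quaternion algebras by bilinear forms.

## 1. Introduction

A flat conic bundle $X\to S$ is the zero locus of a nowhere-zero, line-bundle-valued quadratic form on a vector bundle of rank 3. Kuznetsov introduced two ways to change $X$ while preserving the Clifford component of its derived category.

* *Hyperbolic equivalence* [K1] is generated by the reductions $E\rightsquigarrow F^\perp/F$ along regular isotropic subbundles. It passes through quadric bundles of arbitrary dimension.
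* *Spinor modification* [K2] builds a new conic bundle from a rank 2 bundle on $X$. By [K2, Theorem 1.2], $X'$ is a spinor modification of $X$ if and only if their even Clifford algebras are $S$-linearly Morita equivalent.

**Conjecture** [K2, Conjecture 1.4]. *If $X'/S$ is a spinor modification of $X/S$, then $X'/S$ is hyperbolic equivalent to $X/S$.*

Kuznetsov works with integral schemes of finite type over a field of characteristic $\ne2$. Over other bases we take Morita equivalence as the definition of spinor modification.

### Previously known results

The converse of the conjecture is known [K2, Corollary 1.3]. It rests on the Morita invariance of the even Clifford algebra under reduction ([ABB], [K1, Proposition 1.1]). Cheng and Olander [CO] extended the corresponding equivalence of derived categories to more general bases.

In the direction of the conjecture, Kuznetsov proved that spinor modifications are birational over $S$ [K2, §2]. He also classified generically nondegenerate forms on $\mathbb P^n$ up to hyperbolic equivalence, by their cokernel sheaves and two Witt invariants [K1, Theorem 1.3]. Both constructions are applied to Gushel–Mukai varieties in [GRZ]. I know of no earlier counterexample to the conjecture, and of no earlier proof of it even for surfaces.

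### New results

**Theorem A.** *The conjecture holds for every quasi-projective scheme $S$ of dimension at most 3 over any field. If the field is infinite, $X$ and $X'$ are hyperbolic reductions of a single form of rank 9.*

The base may be singular, and so may every fibre.

**Theorem B.** *Over any field and for every $d\ge4$, the conjecture fails for some smooth projective base of dimension $d$. In particular:*

1. *On $\mathbb P^4$, the conic bundle*
$$x_1b^2-x_2ac+x_3(ab+c^2)-x_4bc+x_5a^2=0\quad\text{in }\ \mathbb P^4_{x}\times\mathbb P^2_{a,b,c}\tag{1}$$
*has a spinor modification that is not hyperbolic equivalent to it. Both total spaces are smooth.*
2. *On $S=\mathrm{Gr}(2,4)$, with tautological bundle $U$, the conic bundle $\mathbb P(U)$ is a spinor modification of $\mathbb P^1\times S$ but is not hyperbolic equivalent to it.*

**Theorem C.** *Let $k$ be algebraically closed of characteristic $\ne2$. The conjecture holds on $\mathbb P^n_k$ if and only if $n\neq4$. On $\mathbb P^4_k$, the spinor modifications of a given conic bundle fall into at most two hyperbolic equivalence classes.*

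All three theorems come from parallel descriptions of the two relations. For a bundle $P$ of rank 4, the Pfaffian is a unimodular quadratic form on $\Lambda^2P$ with values in $\det P$.

**Theorem D.** *Let $X$ and $X'$ be flat conic bundles over any scheme $S$.*

1. *They are spinor modifications of each other if and only if they are defined by $V$ and $V^\perp$, for some rank 4 bundle $P$ and some rank 3 subbundle $V\subset\Lambda^2P$.*
2. *They are hyperbolic equivalent if and only if they are defined by $V$ and $V^\perp$, for some rank 3 subbundle $V$ of a Witt trivial unimodular form of rank 6.*

### The idea

Venkata Balaji [B, Theorem 3.8] uses Bourbaki's tensor operations to transport all ternary even Clifford algebras, however degenerate, to one fixed rank 4 module with a fixed unit. The resulting algebra structures correspond bijectively to $3\times3$ matrices $B$. Passing to the opposite algebra corresponds to $B\mapsto-B^t$.

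We read this space of matrices as an affine chart of $\mathrm{Gr}(3,\Lambda^2P)$, on which $B\mapsto-B^t$ is the map $V\mapsto V^\perp$. This description does not mention the unit, so it applies to Morita bimodules. The conjecture then becomes a question about the Witt class of $\Lambda^2P$. That class is the Euler class of $P$ given by the Koszul complex (compare [BG]), which explains the threshold at dimension 4.

For a smooth conic over an algebraically closed field, $V$ and $V^\perp$ give the classical picture of the two rulings of a quadric surface inside the Klein quadric.

## 2. Conventions and quoted results

A *form* is a vector bundle $E$ with a quadratic map $q:E\to L$ to a line bundle. Its polar form is $b(x,y)=q(x+y)-q(x)-q(y)$. We write $\overline E$ for $(E,-q)$. The form is *unimodular* if $b$ induces an isomorphism $E\cong\mathcal Hom(E,L)$. Subbundles are always locally direct summands.

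Two forms are *similar* if one becomes isomorphic to the other after a twist $(E,L)\mapsto(E\otimes N,L\otimes N^2)$ by a line bundle $N$. The isomorphism may act on both the bundle and the line bundle of values. In particular, $E$ and $\overline E$ are similar. Flat conic bundles correspond to similarity classes of rank 3 forms that are nonzero on every fibre.

A subbundle $F\subset E$ is *regular isotropic* if $q|_F=0$ and $E\to\mathcal Hom(F,L)$ is surjective. The form $F^\perp/F$ is then a *hyperbolic reduction* of $E$. Write $\sim$ for the equivalence relation on $L$-valued forms generated by isometries and reductions. It is compatible with orthogonal sums, twists and base change.

A quadric bundle determines its form only up to similarity. So two quadric bundles are *hyperbolic equivalent* if they can be defined by forms $E,E'$ with $E\sim E'$. Allowing similarities at intermediate steps gives the same relation.

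A unimodular form $M$ is *Witt trivial* if $M\sim0$. Every isotropic subbundle of a unimodular form is regular, and the reduction is again unimodular. In particular, $M\sim0$ if $M$ has a *Lagrangian*, that is, an isotropic subbundle of half its rank. For any subbundle $E$ of a unimodular $M$ there is an exact sequence
$$0\to E^\perp\to M\to\mathcal Hom(E,L)\to0,\tag{2}$$
and $E^{\perp\perp}=E$. The subbundles $E$ and $E^\perp$ may intersect.

The even Clifford algebra $C_0(E)$ of Bichsel and Knus is generated by the image of $E\otimes E\otimes L^{-1}$; see [B, §2]. Where $L$ is trivialised, it is the usual even Clifford algebra. Reversal of products identifies it with its opposite.

Two $\mathcal O_S$-algebras $A,A'$ are *$S$-linearly Morita equivalent* if there is a left $A$-module $P$, locally a finitely generated projective generator, with $\mathcal End_A(P)\cong A'^{\,\mathrm{op}}$ as $\mathcal O_S$-algebras.

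Apart from standard facts and the characterisation of spinor modifications quoted above, we use two results.

**Fact 1** ([B, Theorem 3.1]; see also [V]). *Over any scheme, two forms of rank 3 are similar if and only if their even Clifford algebras are isomorphic.*

**Fact 2** ([K1, Theorem 1.3], applied to $M$ and a hyperbolic plane). *Let $\operatorname{char}k\ne2$, and let $M$ be a unimodular $\mathcal O(m)$-valued form on $\mathbb P^n_k$ whose fibre at some $k$-point is hyperbolic. If $m$ is odd and $4\mid n$, assume also that the symmetric form given by Serre duality on*
$$H^{n/2}\big(\mathbb P^n,M(-\tfrac{m+n+1}2)\big)$$
*is hyperbolic. Then $M\sim0$.*

Fact 2 is used only for Theorem C.

## 3. Morita equivalences and subbundles of $\Lambda^2P$

In this section $S$ is any scheme and $P$ is a vector bundle of rank 4.

### The Clifford action

For $\omega\in\Lambda^2P$ define
$$\omega_+:P\to\Lambda^3P,\qquad p\mapsto\omega\wedge p,$$
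$$\omega_-:\Lambda^3P\to\mathcal Hom(P^\vee,\det P)=P\otimes\det P,\qquad\tau\mapsto(\lambda\mapsto\tau\wedge\iota_\lambda\omega).$$

Choose a local basis $e_0,\dots,e_3$ and trivialise $\det P$ by $e_0\wedge e_1\wedge e_2\wedge e_3$. Identify $\mathcal O^3$ with the span of $e_1,e_2,e_3$, and put
$$\hat x=x_1\,e_2\wedge e_3+x_2\,e_3\wedge e_1+x_3\,e_1\wedge e_2.$$
We use the coordinates
$$(s,u)=se_0+u\in P,\qquad(x,f)=\hat x+e_0\wedge f\in\Lambda^2P,$$
$$(y,t)=e_0\wedge\hat y+t\,e_1\wedge e_2\wedge e_3\in\Lambda^3P.$$
For $\omega=(x,f)$ we have $\mathrm{Pf}(\omega)=x\cdot f$ and
$$\omega_+(s,u)=(sx+f\times u,\ x\cdot u),\qquad\omega_-(y,t)=(f\cdot y,\ tf-x\times y).\tag{3}$$

The identity $a\times(b\times c)=(a\cdot c)b-(a\cdot b)c$ shows that $\omega_-\omega_+$ and $\omega_+\omega_-$ are both multiplication by $\mathrm{Pf}(\omega)$. So $P\oplus\Lambda^3P$ is locally a graded module over the Clifford algebra of $\Lambda^2P$. The action of the even part on $P$ does not depend on the trivialisation of $\det P$.

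Every subbundle $V\subset\Lambda^2P$ therefore gives an algebra homomorphism
$$C_0(V)\to\mathcal End(P),\qquad\omega\eta\mapsto\omega_-\eta_+.$$
Denote its image by $A_V$. The construction is natural under isomorphisms of $P$. Orthogonal vectors anticommute in the Clifford algebra, so $A_V$ and $A_{V^\perp}$ commute.

For a $3\times3$ matrix $B$, let $V_B$ be the subbundle of vectors $v_x=(x,Bx)$. The $V_B$ are exactly the subbundles complementary to the Lagrangian $e_0\wedge P$. We have
$$\mathrm{Pf}(v_x)=x\cdot Bx,\qquad V_B^\perp=V_{-B^t},\qquad v_xv_y\,e_0=(Bx\cdot y,\ y\times x).\tag{4}$$
The last formula is the Bourbaki map $xy\mapsto\beta(x,y)+x\wedge y$ used in [B], for the bilinear form $\beta(x,y)=Bx\cdot y$.

**Lemma 3.1.** *Let $V\subset\Lambda^2P$ have rank 3, and let $p$ be a nowhere-vanishing section of $P$. The map $C_0(V)\to P$, $a\mapsto ap$, is an isomorphism if and only if $\Lambda^2P=V\oplus(p\wedge P)$.*

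*Proof.* Suppose the decomposition holds. Locally we may take $p=e_0$ and $V=V_B$. By (4), the basis $1,\ v_{e_3}v_{e_2},\ v_{e_1}v_{e_3},\ v_{e_2}v_{e_1}$ of $C_0(V)$ maps to $e_0$ and to three vectors congruent to $e_1,e_2,e_3$ modulo $e_0$. These form a basis of $P$.

Suppose it fails. Then some fibre of $V$ contains a vector $v\ne0$ with $v\wedge p=0$. Choose $w$ in that fibre independent of $v$. The element $wv$ belongs to a basis of the even Clifford algebra of the fibre, and it kills $p$. ∎

We will twice use the following observation.

**(∗)** *Let $A$ be an algebra bundle acting on a vector bundle $P$. If every geometric fibre of $P$ is free of rank one over the fibre of $A$, then $P$ is Zariski-locally free of rank one over $A$.*

Indeed, by the Noether–Deuring theorem $P\otimes\kappa(s)$ is free of rank one for every $s\in S$. A local lift of a generator gives a map of vector bundles $A\to P$ that is an isomorphism at $s$, hence near $s$.

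Call a rank 3 subbundle $V\subset\Lambda^2P$ *conic* if the Pfaffian is nonzero on every fibre of $V$.

**Proposition 3.2.** *Let $V\subset\Lambda^2P$ be conic.*

1. *$P$ is Zariski-locally free of rank one over $C_0(V)$. In particular $C_0(V)\cong A_V$.*
2. *$V^\perp$ is Zariski-locally isometric to $\overline V$, hence conic, and $A_{V^\perp}=\mathcal End_{A_V}(P)$.*
3. *If $V'$ is conic and $A_{V'}=A_V$, then $V'=V$.*

*Proof.* (1) Work at a geometric point. The decomposable elements of $\mathbb P(V)$ form a plane conic, so the corresponding lines in $\mathbb P(P)=\mathbb P^3$ sweep out at most a surface. Choose $p$ outside it. Nonzero elements of $p\wedge P$ represent lines through $p$, so $V\cap(p\wedge P)=0$. Now apply Lemma 3.1 and (∗).

(2) Locally choose a generator $e_0$ of $P$ over $A_V$. By Lemma 3.1, $V=V_B$ for some $B$. By (4), $V^\perp=V_{-B^t}$, which is isometric to $\overline V$.

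We know that $A_{V^\perp}\subset\mathcal End_{A_V}(P)$. Evaluation at $e_0$ is injective on the larger algebra, since $e_0$ generates $P$. It maps the smaller algebra onto $P$, by Lemma 3.1. So the two algebras are equal.

(3) A local generator $e_0$ for $A_V$ is also one for $A_{V'}$. Hence $V=V_B$ and $V'=V_{B'}$ in the same basis, and it suffices to recover $B$ from $A_V$.

Let $a_i\in A_V$ be the unique element with $a_ie_0=e_i$. Write $e_i=y\times x$. Then $a_i=v_xv_y-Bx\cdot y$ by (4). For $w\in\mathcal O^3$, formula (3) gives, modulo $e_0$,
$$a_iw\equiv(y\cdot w)Bx-(x\cdot w)By+(x\cdot By-y\cdot Bx)\,w=B(e_i\times w)+t_iw,$$
where the scalar $t_i$ does not depend on $w$. Taking $w=e_i$ recovers $t_i$. Taking $w=e_j$ for $j\neq i$ then recovers $B(e_i\times e_j)$, and so all of $B$. ∎

Part (3) is the injectivity of Venkata Balaji's parametrisation, in a form that no longer depends on a unit. It is what allows us to glue.

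### Proof of Theorem D(1)

If $V$ is conic, Proposition 3.2(1) and (2) show that $P$ gives a Morita equivalence between $C_0(V)$ and $C_0(V^\perp)$.

Conversely, let $E,E'$ define $X,X'$, and put $A=C_0(E)$. Let $P$ be an $A$-module, locally a finitely generated projective generator, with $\mathcal End_A(P)\cong C_0(E')^{\mathrm{op}}\cong C_0(E')$. Then $P$ is a vector bundle, and the formation of $\mathcal End_A(P)$ commutes with base change.

*Step 1: $P$ is locally free of rank one over $A$.* By (∗) we may work over an algebraically closed field $\kappa$. There both $A$ and $\mathrm{End}_A(P)$ have dimension 4.

If $A\cong M_2(\kappa)$, then $P$ is a sum of $r$ simple modules with $r^2=4$. So $P\cong A$.

Otherwise $A/\mathrm{rad}\,A$ is a product of copies of $\kappa$, for dimension reasons. Then $A$ is a sum of pairwise non-isomorphic indecomposable projective modules, and each of them is a summand of the generator $P$. So $P\cong A\oplus P_1$. The equality $\dim\mathrm{End}_A(P)=4$ forces $P_1=0$.

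Thus $P$ has rank 4 and $A\subset\mathcal End(P)$.

*Step 2: construction of $V$.* Cover $S$ by open sets $T$ on which $E$ and its line bundle of values are trivial and $P$ is free over $A$. On $T$, write $q(x)=x\cdot Bx$ for some matrix $B$.

By (4), $x\mapsto v_x$ is an isometry from $E|_T$ to $V_B\subset\Lambda^2\mathcal O_T^4$. By Lemma 3.1, this makes $\mathcal O_T^4$ a free $A|_T$-module of rank one. Choose an $A$-linear isomorphism $\mathcal O_T^4\cong P|_T$. It carries $V_B$ to a conic subbundle $V_T\subset\Lambda^2P|_T$ with $A_{V_T}=A|_T$.

By Proposition 3.2(3), the $V_T$ agree on overlaps. They glue to a conic subbundle $V\subset\Lambda^2P$ with
$$C_0(V)\cong A=C_0(E),\qquad C_0(V^\perp)\cong\mathcal End_A(P)\cong C_0(E').$$
By Fact 1, $V$ is similar to $E$ and $V^\perp$ is similar to $E'$. ∎

## 4. Hyperbolic equivalence and the proof of Theorem A

The next two statements adapt the classical technique of gluing lattices inside a unimodular lattice. They hold over any scheme and in any rank.

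**Lemma 4.1.** *Let $E$ be a subbundle of a unimodular form $M$. Then $E^\perp$ is a hyperbolic reduction of $M\perp\overline E$. In particular, if $M\sim0$ then $E^\perp\sim\overline E$.*

*Proof.* The diagonal $\Delta=\{(e,e):e\in E\}$ is isotropic in $M\perp\overline E$. It is regular by (2). Its orthogonal is
$$\Delta^\perp=\{(m,e):m-e\in E^\perp\}=\Delta\oplus(E^\perp\oplus0).$$
So $\Delta^\perp/\Delta\cong E^\perp$. ∎

**Proposition 4.2.** *Two $L$-valued forms satisfy $E\sim E'$ if and only if $E$ embeds isometrically as a subbundle of a Witt trivial unimodular form, with $E^\perp\cong\overline{E'}$.*

*Proof.* Write $E\approx E'$ for the second condition. It implies $E\sim E'$ by Lemma 4.1. For the converse, we show that $\approx$ is symmetric and transitive and that it relates every form to each of its reductions.

*Symmetry.* Change the sign of the ambient form and use $E^{\perp\perp}=E$.

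*Transitivity.* Suppose $E_1\subset M_1$ has orthogonal $\overline{E_2}$, and $E_2\subset M_2$ has orthogonal $\overline{E_3}$, with $M_1,M_2$ Witt trivial. Reduce $M_1\perp M_2$ along the diagonal copy of $E_2$. The result $M$ is unimodular and Witt trivial, of rank $\operatorname{rk}E_1+\operatorname{rk}E_3$.

Each of $E_1\oplus0$ and $0\oplus\overline{E_3}$ is orthogonal to the diagonal and meets it trivially in every fibre. So both embed in $M$ as subbundles. They are orthogonal to each other, and comparing ranks gives $E_1^\perp=\overline{E_3}$.

*Reductions.* Give $M_0=E\oplus\mathcal Hom(E,L)$ the form $(e,f)\mapsto q(e)+f(e)$. It is unimodular and has the Lagrangian $\mathcal Hom(E,L)$. The orthogonal of $E\oplus0$ is
$$G=\{(e,-b(e,\cdot)):e\in E\}\cong\overline E.$$
Let $F\subset E$ be regular isotropic, possibly zero, with reduction $E_-$. Regularity says that $F\oplus0$ meets $G$ trivially in every fibre. The reduction of $M_0$ along $F\oplus0$ therefore contains $E_-$ and $G$ as orthogonal subbundles. Their ranks add up to its rank, so $E_-\approx E$. ∎

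Theorem D(2) is the rank 3 case of Proposition 4.2.

### Proof of Theorem A

Let $S$ be quasi-projective over $k$ with $\dim S\le3$. By Theorem D(1), $X$ and $X'$ are defined by $V$ and $V^\perp$ inside $M=\Lambda^2P$. By Lemma 4.1, it suffices to show that $M\sim0$.

Choose $m$ such that $P(m)$ is generated by a finite-dimensional space $W$ of global sections. The incidence scheme $\{(s,w):w(s)=0\}\subset S\times W$ is a vector bundle of rank $\dim W-4$ over $S$. Its dimension is therefore less than $\dim W$. Hence a nonempty open subset $W^\circ$ of the affine space $W$ parametrises nowhere-vanishing sections.

*Infinite fields.* In this case $W^\circ$ has a $k$-point, so $P$ has a line subbundle $N$. Then $N\wedge P$ is a Lagrangian of $M$, and $M\sim0$. Moreover, the rank 9 form $M\perp\overline V$ reduces to $\overline V$ along this Lagrangian, and to $V^\perp$ by Lemma 4.1.

*Finite fields.* We use Scharlau's transfer. The set $W^\circ$ has a point over some extension $k'=k(\alpha)$ of odd degree $2r+1$. So $M_{k'}$ has a Lagrangian. Define a $k$-linear map $\sigma:k'\to k$ by $\sigma(1)=1$ and $\sigma(\alpha^i)=0$ for $1\le i\le2r$.

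Regard $M'=M\otimes_kk'$ as a bundle on $S$, with the form $(1\otimes\sigma)\circ\mathrm{Pf}$. It is unimodular, because the pairing $\sigma(xy)$ on $k'$ is nondegenerate. The Lagrangian of $M_{k'}$ gives a Lagrangian of $M'$.

On the other hand, $M\otimes\langle\alpha,\dots,\alpha^r\rangle$ is isotropic in $M'$, with orthogonal $M\otimes\langle1,\alpha,\dots,\alpha^r\rangle$. The corresponding reduction is $M$. Hence $M\sim M'\sim0$. ∎

## 5. The obstruction in dimension four

Let $S$ be a connected smooth projective fourfold with no 2-torsion in $\mathrm{Pic}\,S$. Consider $L$-valued forms $E$ for which $L\otimes N^2\cong\omega_S$ for some line bundle $N$. This condition is preserved by similarities and by $\sim$, and $N$ is unique up to isomorphism. Define
$$\varepsilon(E)=\chi(S,E\otimes N)\bmod2.$$
This is a variant of Kuznetsov's invariant $\mathrm{hw}$ from [K1].

**Lemma 5.1.** *$\varepsilon$ is invariant under similarities and hyperbolic reductions.*

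*Proof.* A twist of $E$ is cancelled by the opposite change of $N$. So $\varepsilon$ is a similarity invariant, and we may assume $L=\omega_S$. If $F\subset E$ is regular isotropic, Serre duality in even dimension gives
$$\chi(E)=\chi(F)+\chi(F^\perp/F)+\chi(F^\vee\otimes\omega_S)=\chi(F^\perp/F)+2\chi(F).\qquad∎$$

**Proposition 5.2.** *Let $P$ have rank 4, with $\det P\otimes N^2\cong\omega_S$. For every subbundle $V\subset\Lambda^2P$,*
$$\varepsilon(V)+\varepsilon(V^\perp)\equiv\chi(\Lambda^2P\otimes N)\equiv\deg c_4(P)\pmod2.$$

*Proof.* Sequence (2) and Serre duality give
$$\chi(\Lambda^2P\otimes N)=\chi(V\otimes N)+\chi(V^\perp\otimes N).\tag{5}$$
This proves the first congruence.

If $\xi_1,\dots,\xi_4$ are the Chern roots of $P$, then on a fourfold
$$\sum_i(-1)^i\mathrm{ch}(\Lambda^iP)=\prod_j(1-e^{\xi_j})=c_4(P).$$
By Hirzebruch–Riemann–Roch,
$$\sum_{i=0}^4(-1)^i\chi(\Lambda^iP\otimes N)=\deg c_4(P).$$
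The bundles $\Lambda^iP\otimes N$ and $\Lambda^{4-i}P\otimes N$ are Serre dual. So only the middle term survives modulo 2. ∎

Combining these two statements with Proposition 3.2 gives the following.

**Corollary 5.3.** *Suppose that $\det P\otimes N^2\cong\omega_S$, that $\deg c_4(P)$ is odd, and that $V\subset\Lambda^2P$ is conic. Then $V$ and $V^\perp$ define flat conic bundles that are spinor modifications of each other and are not hyperbolic equivalent.*

### Proof of Theorem B

**The example on $\mathbb P^4$.** Let $P=(k^5\otimes\mathcal O)/\mathcal O(-1)$. Its total Chern class is $(1-h)^{-1}$, where $h$ is the hyperplane class. So $\det P=\mathcal O(1)$ and $\deg c_4(P)=1$, and we may take $N=\mathcal O(-3)$.

To find $V$ we use a space of bivectors with no nonzero decomposable element, as in Tango's construction [T]. Let $e_1,\dots,e_5$ be the standard basis of $k^5$, and put
$$\omega(a,b,c)=a(e_1\wedge e_2+e_3\wedge e_4)+b(e_2\wedge e_3+e_4\wedge e_5)+c(e_1\wedge e_5+e_2\wedge e_4).$$
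Its $4\times4$ Pfaffians, omitting the indices $1,\dots,5$ in turn, are
$$b^2,\qquad ac,\qquad ab+c^2,\qquad bc,\qquad a^2.\tag{6}$$
They have no common zero in $\mathbb P^2(\bar k)$. So $\omega(a,b,c)$ is not decomposable when $(a,b,c)\ne0$.

The fibre of $\Lambda^2P$ at a geometric point $[x]$ is $\Lambda^2\bar k^5/(x\wedge\bar k^5)$. Every element of $x\wedge\bar k^5$ is decomposable. Therefore $\omega$ embeds $V=\mathcal O^3$ as a subbundle of $\Lambda^2P$.

Under the isomorphism $\det P\cong\mathcal O(1)$, the form on $V$ is $x\wedge\mathrm{Pf}(\omega)$. This is the left side of (1). The five quadrics (6) are linearly independent, so the form is nonzero at every $[x]$. Thus $V$ is conic, and Corollary 5.3 applies.

The variety (1) is a $\mathbb P^3$-bundle over $\mathbb P^2$, so it is smooth. By Proposition 3.2(2), the conic bundle of $V^\perp$ is isomorphic to it Zariski-locally on $\mathbb P^4$. It is therefore smooth too.

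**The example on $\mathrm{Gr}(2,4)$.** Here $\mathrm{Pic}\,S=\mathbb Z$ and $\omega_S=\mathcal O(-4)$. Take $P=U\otimes k^2$. Then $\det P=\mathcal O(-2)$ and $\deg c_4(P)=\deg c_2(U)^2=1$.

The Segre quadric $\mathbb P(U)\times\mathbb P^1\subset\mathbb P(P)$ has two rulings, parametrised by $\mathbb P^1\times S$ and by $\mathbb P(U)$. In $\mathbb P(\Lambda^2P)$ they are families of smooth conics spanning two rank 3 subbundles. Lines from different rulings meet, so these subbundles are $V$ and $V^\perp$ for a conic $V$. Corollary 5.3 applies again.

**Higher dimensions.** Pull either example back to $S\times\mathbb P^{d-4}$. The Morita equivalence pulls back. A hyperbolic equivalence would restrict to one over $S\times\{t\}$ for a rational point $t$, which is impossible. ∎

## 6. Projective spaces

Fact 2 leaves a possible obstruction on $\mathbb P^n$ whenever $4\mid n$. For $n\ge8$, flatness of the conic bundles forces it to vanish, by the following lemma.

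**Lemma 6.1.** *Let $n\ge6$ be even and put $\ell=-n-1$. Let $E$ be a rank 3 bundle on $\mathbb P^n$ with a nowhere-zero quadratic form with values in $\mathcal O(\ell)$. Then*
$$\chi(E)\equiv\chi\big(\mathcal O(c_1(E)-\ell)\big)\pmod2.$$

*Proof.* Regard the Chern classes $c_i$ of $E$ as integers, and write
$$1+c_1h+c_2h^2+c_3h^3=\prod_{i=1}^3(1+v_ih)$$
with algebraic integers $v_i$.

The form is a nowhere-vanishing section of the rank 6 bundle $\mathrm{Sym}^2(E^\vee)(\ell)$, so the sixth Chern class of that bundle vanishes. Since $n\ge6$, this means
$$\prod_{i\le j}(\ell-v_i-v_j)=0.$$
As $\ell$ is odd, $\ell/2$ is not an algebraic integer, so $\ell\ne2v_i$. After renumbering, $v_1+v_2=\ell$. Then $t=v_3=c_1-\ell$ and $u=v_1v_2=c_2-t\ell$ are integers.

We claim that $u$ is even. Riemann–Roch on a linear $\mathbb P^3$ gives
$$\chi\big(E|_{\mathbb P^3}(-3)\big)=\sum_i\binom{v_i}3=\binom{c_1}3+c_2-\frac{c_1c_2-c_3}2.$$
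So $c_1c_2-c_3$ is even; this is Schwarzenberger's condition. The claim follows from
$$c_1c_2-c_3=(v_1+v_2)(v_1+v_3)(v_2+v_3)=\ell(u+\ell t+t^2)\equiv u\pmod2.$$

By Hensel's lemma, $T^2-\ell T+u$ now has two roots $w$ and $\ell-w$ in the 2-adic integers $\mathbb Z_2$.

Put $f(T)=\binom{T+n}n$. Since $n$ is even, $f(\ell-T)=f(T)$. Riemann–Roch on $\mathbb P^n$ gives
$$\chi(E)-\chi(\mathcal O(t))=f(v_1)+f(v_2).$$
The right side is a polynomial in $v_1+v_2=\ell$ and $v_1v_2=u$ with rational coefficients. We may therefore evaluate it using the 2-adic roots, which gives $f(w)+f(\ell-w)=2f(w)$.

Finally $f(\mathbb Z)\subset\mathbb Z$, so $f(w)\in\mathbb Z_2$ by continuity. Hence the integer $\chi(E)-\chi(\mathcal O(t))$ is even. ∎

### Proof of Theorem C

Let $X,X'$ be spinor modifications of each other on $\mathbb P^n$. By Theorem D(1), they are defined by $V,V^\perp\subset\Lambda^2P$. By Lemma 4.1, they are hyperbolic equivalent whenever $\Lambda^2P\sim0$.

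The fibre of $\Lambda^2P$ at any $k$-point is hyperbolic. So Fact 2 gives $\Lambda^2P\sim0$ if $4\nmid n$ or if $c_1(P)$ is even. This step is valid over any field of characteristic $\ne2$.

Now suppose $4\mid n$ and $c_1(P)$ is odd. Choose $N$ with $\det P\otimes N^2\cong\omega_{\mathbb P^n}$. By Serre duality, the form on $H^{n/2}(\Lambda^2P\otimes N)$ is nondegenerate, and its dimension has the parity of $\chi(\Lambda^2P\otimes N)$. Over an algebraically closed field, a nondegenerate symmetric form of even dimension is hyperbolic. So Fact 2 gives
$$\chi(\Lambda^2P\otimes N)\ \text{even}\ \Longrightarrow\ \Lambda^2P\sim0.\tag{7}$$

*The case $n\ge8$.* From (2) and $c_1(\Lambda^2P)=3c_1(P)$ we get $c_1(V^\perp)=c_1(V)$. Both $V\otimes N$ and $V^\perp\otimes N$ satisfy the hypothesis of Lemma 6.1, so their Euler characteristics have the same parity. Identity (5) holds in every even dimension. Hence $\chi(\Lambda^2P\otimes N)$ is even, and (7) proves the conjecture.

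*The case $n=4$.* The conjecture fails by Theorem B. More precisely, the first step above, (7), Lemma 5.1 and Proposition 5.2 give an exact criterion:

> $X$ and $X'$ are hyperbolic equivalent if and only if the integer $c_1(P)\,c_4(P)$ is even.

The parity of $c_1(P)$ depends only on $X$, since it is the parity of the degree of the line bundle in which the form of $X$ takes values. If it is even, all spinor modifications of $X$ are hyperbolic equivalent. If it is odd, two of them are hyperbolic equivalent exactly when they have the same invariant $\varepsilon\in\mathbb Z/2$. In both cases there are at most two classes. ∎
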